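\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof that the elastic-wave Dirichlet-to-Neumann map determines a piecewise analytic density and stiffness tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Hoop, Nakamura and Zhai proved that the local dynamical Dirichlet-to-Neumann map determines a piecewise analytic elastic medium whose pieces are transversely isotropic, orthorhombic, or homogeneous with curved interfaces. We give a short proof that treats all cases at once. It uses no pseudodifferential calculus and never computes the surface impedance tensor. The assumptions on material symmetry and on the curvature of the interfaces turn out to be unnecessary. The partition may be unknown if it consists of subanalytic sets.
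\end{abstract}

\section{Introduction}

This paper concerns the determination of a piecewise analytic, anisotropic elastic medium by dynamical measurements on part of its boundary. Its purpose is to give a simpler proof of the uniqueness theorems of de Hoop, Nakamura and Zhai \cite[Section 5.2]{HNZ}.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $\Sigma$ a nonempty open smooth part of $\partial\Omega$. A boundary source $f$ supported in $\Sigma\times(0,T)$ generates a displacement $u$ according to
\begin{equation}\label{wave}
\begin{cases}
\rho\,\partial_t^2u=Lu:=\operatorname{div}(\bC\varepsilon(u))&\text{in }\Omega\times(0,T),\\
u=f&\text{on }\partial\Omega\times(0,T),\\
u=\partial_tu=0&\text{at }t=0,
\end{cases}
\end{equation}
where $\varepsilon(u)$ is the symmetric part of $\nabla u$. The local Dirichlet-to-Neumann map (DN map) $\Lambda_T$ sends $f$ to the traction $\partial_Lu=(\bC\varepsilon(u))\nu$ on $\Sigma\times(0,T)$, with $\nu$ the outer unit normal. By a \emph{medium} we mean a pair $(\bC,\rho)$ of real, bounded, measurable coefficients with two properties:
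\begin{itemize}
\item (symmetry) $C^{ijkl}=C^{jikl}=C^{klij}$;
\item (positivity) for some $\delta>0$, we have $\rho\ge\delta$ and $\bC\varepsilon::\varepsilon\ge\delta\,\varepsilon::\varepsilon$ for all real symmetric matrices $\varepsilon$.
\end{itemize}
The products $\xi\cdot\eta=\sum\xi_i\eta_i$ and $M::N=\sum M_{ij}N_{ij}$ are always bilinear.

The first issue is \emph{boundary determination}, which Rachele \cite{Ra} settled for isotropic media. In \cite{HNZ} it is carried out when
\begin{enumerate}
\item $\bC$ is transversely isotropic with a known axis; or
\item the surface is flat and $\bC$ is orthorhombic with known symmetry planes, one of them tangent to the surface; or
\item the surface is curved and the medium is constant.
\end{enumerate}
Following \cite{SU,HNZ0}, that proof expands the symbol of an elliptic DN map, whose leading term is the surface impedance tensor $Z$. For a normal axis, and in case 2, $Z$ is computed in closed form and then inverted. A tilted axis requires the separate analysis of \cite{NTU}, and case 3 goes through the fundamental solution. Recently Ilmavirta, Salo, Schl\"uter and Windisch \cite{ISSW} obtained the boundary values for generic pairs of anisotropic media, leaving the normal derivatives open. They derive microlocally a mode-by-mode counterpart of the equation $Y=0$ of Proposition \ref{alg} below, and study it by algebraic geometry.

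The new step here is an elementary solution of that equation, valid for every medium. It rests on a single entry of the classical Riccati equation for $Z$ \cite{BL,FM}. We reach the equation by magnifying an integral identity of Alessandrini's type \cite{Al} around one point. This isolates the first nonzero Taylor term of the difference of two media, so derivatives need no separate argument. The use of concentrating solutions in place of symbols goes back to Kohn and Vogelius \cite{KV1}; see \cite{LN} for isotropic elasticity.

For \emph{interior determination} we pass from one subdomain to the next, as in \cite{KV2}. In \cite{HNZ} this step is referred to the inner extension of the DN map in \cite{Ik,CHN}, which involves Runge approximation and single layer operators. We propagate the Green operator instead, by applying unique continuation, transposing, and applying it again. C\^arstea, Nakamura and Oksanen use this device in the time domain for piecewise constant media \cite[Section 3]{CNO}, where boundary determination is quoted from \cite{HNZ}. We never need a DN map on an interior surface. The passage from finite to infinite observation time is a condensed form of the boundary control argument of \cite{Be,KL} used in \cite[Section 3]{HNZ}, and we claim no new idea there.

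The outcome is uniqueness for all piecewise analytic media, with none of the conditions 1--3 and with the same observation time as in \cite{HNZ}. We prove uniqueness and do not pursue explicit reconstruction formulas. Beyond basic Sobolev space theory and well-posedness, we use four classical results, each stated where it is needed: Korn's inequality, Holmgren's theorem, analyticity of solutions of elliptic systems, and subanalytic stratification.

Section \ref{ell} introduces the elliptic problem, and Section \ref{time} shows that its data are determined in finite time. Section \ref{imp} contains the facts about half-spaces. The uniqueness theorems are stated and proved in Section \ref{rec}. The algebraic step is in Appendix \ref{app}.

\section{Reduction to an elliptic problem}\label{ell}

Korn's inequality states that $\|u\|_{H^1}\le c(\|\varepsilon(u)\|_{L^2}+\|u\|_{L^2})$ on a bounded Lipschitz domain \cite{Ni}; for $u\in H^1_0$ the last term can be omitted. Summing over unit cubes gives the inequality on $\R^3$ and on a half-space.

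Let $H^{1/2}_{co}(\Sigma)$ be the closure of $C_c^\infty(\Sigma)$ in $H^{1/2}(\partial\Omega)$. Tractions on $\Sigma$ are defined by Green's formula as elements of its dual, with pairing $\langle\cdot,\cdot\rangle$. For $h>0$ and $\varphi\in H^{1/2}_{co}(\Sigma)$, let $v\in H^1(\Omega)$ solve
\begin{equation}\label{elliptic}
\rho v-h^2Lv=0,\qquad v|_{\partial\Omega}=\varphi,
\end{equation}
and put $\Lambda^h\varphi=h\,\partial_Lv|_\Sigma$. The theorems of \cite[Section 5.2]{HNZ} take the family $(\Lambda^h)_{h>0}$ as their data.

For $f\in C_c^\infty(\Sigma\times\R)$, the wave equation has a unique solution $u^f\in C^\infty(\R;H^1(\Omega))$ that has boundary value $f$ and vanishes until $f$ starts \cite{LM}. Write $\Lambda f=\partial_Lu^f|_{\Sigma\times\R}$. The energy form
\[
E(u,w)=\int_\Omega\rho\,\partial_tu\cdot\partial_tw+\bC\varepsilon(u)::\varepsilon(w)\dd y
\]
of two solutions in $C^\infty(\R;H^1(\Omega))$ with boundary values in $C_c^\infty(\Sigma\times\R)$ satisfies
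\begin{equation}\label{energy}
\partial_tE(u,w)=\langle\partial_Lu,\partial_tw\rangle+\langle\partial_Lw,\partial_tu\rangle .
\end{equation}
When two media are compared, a subscript $j=1,2$ indicates the medium.

\begin{lemma}\label{laplace}
If $\Lambda_1=\Lambda_2$, then $\Lambda^h_1=\Lambda^h_2$ for all $h>0$.
\end{lemma}

\begin{proof}
Take $f=\chi(t)\varphi$ with $\varphi\in C_c^\infty(\Sigma)$, $\chi\in C_c^\infty(\R)$ and $\int e^{-t/h}\chi\dd t=1$. Energy is conserved after $f$ stops, so $u^f$ and each of its time derivatives are bounded in $H^1(\Omega)$. Hence $v=\int e^{-t/h}u^f\dd t$ solves \eqref{elliptic}, and $\Lambda^h\varphi=h\int e^{-t/h}\Lambda f\dd t$.
\end{proof}

\section{Continuation of the DN map in time}\label{time}

A \emph{partition} is a finite family of disjoint domains $D_1,\dots,D_N\subset\Omega$ that covers $\Omega$ up to a null set. A medium is \emph{piecewise analytic} on it if its restriction to each $D_\alpha$ extends analytically to a neighborhood of $\overline{D_\alpha}$. Two domains are \emph{adjacent} if a smooth surface $\Gamma$ cuts some ball $U$ into two parts, one contained in each domain. The partition is \emph{admissible} if, after renumbering,
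\begin{itemize}
\item $D_1\supset U_0\cap\Omega$ for some ball $U_0$ centered on $\Sigma$, and
\item each $D_\alpha$ with $\alpha\ge2$ is adjacent to some $D_\beta$ with $\beta<\alpha$.
\end{itemize}
The chains of Lipschitz subdomains in \cite{HNZ} are admissible, because a Lipschitz boundary that contains a piece of smooth surface coincides with it locally.

It is convenient to turn $\Sigma$ into an interface. Shrink $U_0$ so that $\overline{U_0}\cap\partial\Omega\subset\Sigma$ and $\Sigma$ cuts $U_0$ in two. Put
\[
\widetilde\Omega=\Omega\cup U_0,\qquad D_0=U_0\setminus\overline\Omega,
\]
and extend all media outside $\Omega$ by one fixed constant medium. Now every $D_\alpha$ with $\alpha\ge1$ is adjacent to an earlier $D_\beta$. Take the corresponding ball $U$ so small that the coefficients of $D_\alpha$ extend to an analytic medium on $D_\alpha\cup U$. Coefficients are irrelevant where a solution vanishes, so we have the following observation, also used in \cite{HNZ}.
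\begin{itemize}
\item[($*$)] A weak solution of the wave or elliptic system in $D_\alpha\cup U$ that vanishes on $D_\beta\cap U$ also solves the system with these analytic coefficients in $D_\alpha\cup U$.
\end{itemize}

Call $r>0$ a \emph{continuation time} of a medium if zero is the only solution $e\in C^\infty(\R;H_0^1(\Omega))$ of the wave equation with $\partial_Le=0$ on $\Sigma\times[-r,r]$. By conservation of energy, any $r$ as in \cite[Lemma 3.1]{HNZ} is a continuation time.

\begin{lemma}\label{holmgren}
A medium that is piecewise analytic on an admissible partition into Lipschitz domains has a continuation time.
\end{lemma}

\begin{proof}
By Holmgren's theorem \cite{Jo,Tr}, a distributional solution of a square linear system with analytic coefficients that vanishes on one side of a smooth noncharacteristic hypersurface vanishes near that hypersurface. By positivity there is a $\kappa>0$ such that all nonzero covectors $\xi\cdot\mathrm dy+\sigma\,\mathrm dt$ with $\kappa|\sigma|\le|\xi|$ are noncharacteristic for the analytic wave systems in ($*$).

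Suppose that $e$ solves one of these systems near $\{|y-x|\le2d\}\times[-\theta,\theta]$ and vanishes near $\{x\}\times[-\theta,\theta]$, where $\theta>2\kappa d$. Choose a smooth $g:[-\theta,\theta]\to[0,2d]$ with $g(\pm\theta)=0$, $\kappa|g'|\le1$, and $g>d$ for $|t|\le\theta-2\kappa d$. As $s$ grows from $0$ to $1$, a first contact of $\{|y-x|\le sg(t)\}$ with $\operatorname{supp}e$ would have $y\neq x$. It would thus be a smooth noncharacteristic boundary point, which is impossible. So $e$ vanishes near $\{|y-x|\le d,\ |t|\le\theta-2\kappa d\}$. By iteration, vanishing propagates along a path of length $\ell$ with a loss of at most $2\kappa\ell$ in $\theta$.

Now let $e$ be as in the definition. Extended by zero to $D_0$, it solves the wave equation in $\widetilde\Omega\times(-r,r)$. Since $D_\alpha$ is Lipschitz, the points of $D_\alpha\cup U$ can be joined within this set by paths of bounded length. We apply ($*$) for $\alpha=1,\dots,N$ in turn, with a total loss independent of $e$ and $r$. For large $r$ we find that $e=0$ on $\Omega$ for $t$ near $0$, and hence for all $t$.
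\end{proof}

\begin{theorem}\label{continuation}
Let $r$ be a continuation time of the first of two media, and let $T>2r$. If $\Lambda_{T,1}=\Lambda_{T,2}$, then $\Lambda_1=\Lambda_2$.
\end{theorem}

\begin{proof}
Let $\cH_j$ be the Hilbert space of finite energy solutions on $\Omega\times\R$ with zero boundary value, with inner product $E_j$. The time translations $\cT_s$ act on it as a strongly continuous group of isometries. Let $W_jf\in\cH_j$ be the solution that equals $u_j^f$ for large $t$, and note that $W_j$ commutes with translations. By \eqref{energy},
\begin{equation}\label{gram}
E_j(W_jf,W_jg)=\int\langle\Lambda_jf,\partial_tg\rangle+\langle\Lambda_jg,\partial_tf\rangle\dd t.
\end{equation}

Fix open intervals $I'\Subset I\Subset(0,T)$ longer than $2r$. We claim that $W_1C_c^\infty(\Sigma\times I)$ is dense in $\cH_1$. Take an element orthogonal to it, and let $e$ be any sufficiently fine mollification of that element in time. By \eqref{energy},
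\[
0=E_1(e,W_1g)=\int\langle\partial_Le,\partial_tg\rangle\dd t,\qquad g\in C_c^\infty(\Sigma\times I').
\]
Thus $\partial_te$ has zero traction on $\Sigma\times I'$, so $\partial_te=0$. A static solution with zero boundary value vanishes. Hence $e=0$, and the claim follows.

For $f,g$ supported in $0<t<T$, the right side of \eqref{gram} does not depend on $j$. So $W_1f\mapsto W_2f$, for such $f$, extends to a linear isometry $J:\cH_1\to\cH_2$. For small $|s|$ we have $J\cT_s=\cT_sJ$ on the dense subspace above. This identity then holds on $\cH_1$, and by the group law for all $s$. Every source is a finite sum of translates of sources supported in $0<t<T/2$. Therefore $JW_1=W_2$, and \eqref{gram} is independent of $j$ for all $f,g$.

Take $f$ supported in $0<t<T/2$ and $g$ supported in $t>T/2$. The second term in \eqref{gram} vanishes, so $(\Lambda_1-\Lambda_2)f$ is independent of $t$ for $t>T/2$. It is zero for $t<T$, hence for all $t$. Translation and linearity finish the proof.
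\end{proof}

\section{The surface impedance tensor}\label{imp}

In this section the medium is constant. Let $n=(0,0,1)$, and let $m$ range over the real vectors orthogonal to $n$. For a tensor $\bB$ with the symmetries of $\bC$, let $\bB[\xi,\eta]$ be the matrix with $(i,k)$ entry $\sum_{j,l}B^{ijkl}\xi_j\eta_l$. Its transpose is $\bB[\eta,\xi]$. Put
\[
D=\bC[n,n],\qquad R=\bC[m,n],\qquad Q=\bC[m,m].
\]
The symmetries of $\bC$ give
\begin{equation}\label{minor}
R^Tn=Dm,\qquad n\cdot Qn=m\cdot Dm.
\end{equation}

With $s=x_3$, the field $v=e^{\ii m\cdot x}u(s)$ has gradient $e^{\ii m\cdot x}\nabla_mu$, where $\nabla_mu=\ii u\otimes m+u'\otimes n$. It solves $\rho v-Lv=0$ exactly when
\begin{equation}\label{ode}
Du''+\ii(R+R^T)u'-(Q+\rho)u=0.
\end{equation}
The exponents of this system are $\ii q$, where $q$ is a root of the real sextic $\det(\bC[m+qn,m+qn]+\rho)$. By positivity no root is real, so three lie in each half-plane. The solutions that decay as $s\to+\infty$ thus form a three-dimensional space, which depends continuously on $m$. For such a solution $u$ and any $w\in H^1(0,\infty)$, integration by parts gives
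\begin{equation}\label{green}
\int_0^\infty\bC\nabla_mu::\overline{\nabla_mw}+\rho\,u\cdot\overline w\dd s
=-\big(Du'(0)+\ii R^Tu(0)\big)\cdot\overline{w(0)}.
\end{equation}
Taking $w=u$ shows that $u(0)$ determines $u$. Hence the decaying solutions are $u=e^{-sK}u(0)$, where $K=K(m)$ is continuous and has its spectrum in the open right half-plane. The \emph{surface impedance tensor} is
\[
Z(m)=DK-\ii R^T.
\]
The right side of \eqref{green} equals $w(0)^*Zu(0)$, so $Z$ is Hermitian. At $m=0$, equation \eqref{ode} gives
\begin{equation}\label{zero}
Z_0:=Z(0)=(\rho D)^{1/2},\qquad K(0)=\rho Z_0^{-1}.
\end{equation}
In particular $Z_0$ is real, symmetric and positive definite. For $m\ne0$ we need information about only one column of $Z$.

\begin{lemma}\label{column}
The vector $z(m)=Z_0^{-1}Z(m)n$ satisfies
\begin{enumerate}
\item[(a)] $K(m)n=\ii m+\rho Z_0^{-1}z(m)$;
\item[(b)] $2\operatorname{Im}\big(m\cdot Z(m)n\big)=\rho\,(1-|z(m)|^2)$;
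\item[(c)] $|z(m)|\to\infty$ as $|m|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{minor}, $Kn=\ii m+D^{-1}Zn$. This is (a), since $D^{-1}=\rho Z_0^{-2}$.

Along a solution of \eqref{ode}, the derivative of $(u')^*Du'-u^*(Q+\rho)u$ is
\[
2\operatorname{Re}\big(-\ii(u')^*(R+R^T)u'\big)=0.
\]
This quantity therefore vanishes on decaying solutions, which gives the Riccati equation $K^*DK=Q+\rho$. By (a) and \eqref{minor}, its $(3,3)$ entry is
\[
m\cdot Dm+2\operatorname{Im}(m\cdot Zn)+\rho|z|^2=m\cdot Dm+\rho .
\]
This proves (b).

For $\psi\in C_c^\infty(\R^2;\mathbb C^3)$, let $v$ be the field on $\{x_3>0\}$ whose Fourier transform in $(x_1,x_2)$ is $e^{-sK(m)}\psi(m)$. By \eqref{green}, Korn's inequality and the trace theorem,
\[
\int\psi^*Z\psi\dd m\ge c\|v\|_{H^1}^2\ge c'\int|m|\,|\psi|^2\dd m .
\]
Hence $Z(m)\ge c'|m|$ with $c'>0$, and (c) follows.
\end{proof}

Now consider two constant media, a real tensor $\bB$ with the symmetries of $\bC$, and a real number $b$. Define a matrix $Y(m)$ by
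\begin{equation}\label{Y}
\eta^*Y(m)\xi=\bB(\ii\xi\otimes m-K_1\xi\otimes n)::\overline{(\ii\eta\otimes m-K_2\eta\otimes n)}+b\,\xi\cdot\overline\eta,
\qquad\xi,\eta\in\mathbb C^3.
\end{equation}

\begin{proposition}\label{alg}
If $Z_1(m)=Z_2(m)$ and $Y(m)=0$ for all $m$, then $\bB=0$ and $b=0$.
\end{proposition}

Appendix \ref{app} deduces this from \eqref{zero} and Lemma \ref{column}.

\section{Determination of the material parameters}\label{rec}

Throughout this section, $h$ runs through a fixed sequence of positive numbers tending to $0$.

\subsection{Determination at an interface}

Take two media that are piecewise analytic on the same admissible partition, extended as in Section \ref{time}. The forms
\[
a_j(v,w)=\int_{\widetilde\Omega}h^2\bC_j\varepsilon(v)::\varepsilon(w)+\rho_j\,v\cdot w\dd y
\]
are inner products on $H_0^1(\widetilde\Omega)$, equivalent to the usual one. Define the Green operators $G_j:L^2(\widetilde\Omega)\to H_0^1(\widetilde\Omega)$ by $a_j(G_jF,w)=(F,w)_{L^2}$. They are self-adjoint on $L^2(\widetilde\Omega)$. Let $O_\alpha=D_0\cup\dots\cup D_\alpha$, and consider the statement
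\begin{itemize}
\item[$(P_\alpha)$] The media agree on $O_\alpha$, and $G_1F=G_2F$ on $O_\alpha$ for all $F\in L^2(O_\alpha)$ and all $h$.
\end{itemize}

\begin{proposition}\label{boundary}
If $(P_{\alpha-1})$ holds, then the media agree on $D_\alpha$.
\end{proposition}

\begin{proof}
\emph{Step 1: an integral identity.} Let $V=\{w\in H_0^1(\widetilde\Omega):w=0\text{ on }O_{\alpha-1}\}$. Then, for $v_1,v_2\in H_0^1(\widetilde\Omega)$,
\begin{equation}\label{identity}
(a_1-a_2)(v_1,v_2)=0\quad\text{if each $v_j$ is $a_j$-orthogonal to $V$.}
\end{equation}
Indeed, $V$ is the $a_j$-orthogonal complement of $G_jL^2(O_{\alpha-1})$. By density it suffices to take $v_j=G_jF_j$ with $F_j\in L^2(O_{\alpha-1})$. The left side is then $(F_1,(G_2-G_1)F_2)_{L^2}=0$.

\smallskip
\emph{Step 2: the leading Taylor term.} Let $\Gamma\subset U$ be the interface between $D_\alpha$ and an earlier subdomain. Suppose that $d=(\bC_1-\bC_2,\rho_1-\rho_2)$ is not identically zero on $D_\alpha$. Its analytic extension from $D_\alpha$ then has a finite order of vanishing at each point of $\Gamma$. Choose a point where this order $k\ge0$ is least. After a rigid motion, the point is the origin and $n$ is the normal pointing into $D_\alpha$.

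All derivatives of order less than $k$ vanish on $\Gamma$, so their tangential derivatives vanish at $0$. The leading Taylor term is therefore $y_3^k(\bB,b)$ with $(\bB,b)\ne0$. The function $d$ itself is bounded and vanishes on the other side of $\Gamma$. Hence, almost everywhere in $\R^3$,
\begin{equation}\label{taylor}
|h^{-k}d(hx)|\le c|x|^k,\qquad h^{-k}d(hx)\to\mathbf 1_{\{x_3>0\}}\,x_3^k\,(\bB,b).
\end{equation}

\smallskip
\emph{Step 3: rescaling.} Fix $j$ and omit it from the notation. Let $V_h=\{w(h\,\cdot):w\in V\}\subset H^1(\R^3)$, with functions extended by zero. The substitution $y=hx$ turns $h^{-3}a$ into
\[
\cA_h(v,w)=\int_{\R^3}\bC(hx)\varepsilon(v)::\varepsilon(w)+\rho(hx)\,v\cdot w\dd x .
\]
These forms are uniformly bounded and coercive on $H^1(\R^3)$. Their coefficients converge boundedly almost everywhere to those of a form $\cA_0$. On $\{x_3>0\}$ the limit is the medium of $D_\alpha$ frozen at the origin.

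Given $\phi\in C_c^\infty(\R^3;\R^3)$, choose $w_h\in V_h$ so that $v_h=\phi+w_h$ is $\cA_h$-orthogonal to $V_h$. For small $h$, the field $v_h(\cdot/h)$ lies in $H_0^1(\widetilde\Omega)$ and may be used in \eqref{identity}.

We first bound $v_h$ with an Agmon weight $\omega=e^{\gamma|x|}$ \cite{Ag}. We have $\omega^2w_h\in V_h$, and so
\[
-\cA_h(\phi,\omega^2w_h)=\cA_h(w_h,\omega^2w_h)
=\cA_h(\omega w_h,\omega w_h)-\int\bC(hx)(w_h\otimes\nabla\omega)::(w_h\otimes\nabla\omega)\dd x.
\]
The left side is at most $c_\phi\|\omega w_h\|_{H^1}$. Since $|\nabla\omega|=\gamma\omega$, the right side is at least $c\|\omega w_h\|^2_{H^1}$ for a small fixed $\gamma>0$. Thus
\begin{equation}\label{decay}
\sup_h\int e^{2\gamma|x|}\big(|v_h|^2+|\nabla v_h|^2\big)\dd x<\infty .
\end{equation}

Pass to a subsequence along which $v_h$ converges weakly in $H^1$ to some $v$. For small $h$, a given compact subset of $\{x_3<0\}$ lies in $h^{-1}O_{\alpha-1}$, and a given compact subset of $\{x_3>0\}$ lies in $h^{-1}D_\alpha$. The first fact gives $v=\phi$ for $x_3<0$, so $v-\phi\in H_0^1(\{x_3>0\})$. The second shows that each test function on $\{x_3>0\}$ eventually lies in $V_h$, so $v$ is $\cA_0$-orthogonal to $H_0^1(\{x_3>0\})$. Consequently
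\[
\cA_h(v_h,v_h)=\cA_h(v_h,\phi)\to\cA_0(v,\phi)=\cA_0(v,v).
\]
Both $\cA_h(v_h,v)$ and $\cA_h(v,v)$ have this same limit. Hence $\cA_h(v_h-v,v_h-v)\to0$, and the convergence is strong.

Carry this out for both media, with arbitrary $\phi_1,\phi_2$. Divide \eqref{identity} by $h^{3+k}$ and let $h\to0$. On bounded sets we use \eqref{taylor} and strong convergence, while \eqref{decay} makes the tails uniformly small. We obtain
\begin{equation}\label{limit}
\int_{x_3>0}x_3^k\big(\bB\varepsilon(v_1)::\varepsilon(v_2)+b\,v_1\cdot v_2\big)\dd x=0.
\end{equation}
Here $v_j$ is the $H^1$ solution for the $j$th frozen medium with boundary value $\varphi_j=\phi_j|_{x_3=0}$. It inherits the bound \eqref{decay}.

\smallskip
\emph{Step 4: Fourier transform.} By Section \ref{imp}, the tangential Fourier transform of $v_j$ is $e^{-sK_j(m)}\widehat\varphi_j(m)$. By Plancherel's and Fubini's theorems, \eqref{limit} becomes the absolutely convergent integral
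\[
\int\widehat\varphi_2^{\,*}X_k\,\widehat\varphi_1\dd m=0,\qquad
X_l(m):=\int_0^\infty s^le^{-sK_2^*}\,Y\,e^{-sK_1}\dd s.
\]
Translating $\varphi_1$ shows that the continuous function $\widehat\varphi_2^{\,*}X_k\widehat\varphi_1$ has zero Fourier transform. As the $\varphi_j$ are arbitrary, $X_k=0$. Integration by parts gives
\[
K_2^*X_l+X_lK_1=lX_{l-1}\quad(l\ge1),\qquad K_2^*X_0+X_0K_1=Y.
\]
Hence $X_0=0$ and $Y=0$.

We also have $Z_1=Z_2$. If $k\ge1$, the two frozen media coincide. If $k=0$, their difference is $(\bB,b)$, and \eqref{green}, applied to each medium, gives $Z_1-Z_2=X_0=0$. Proposition \ref{alg} now yields $(\bB,b)=0$, a contradiction.
\end{proof}

\subsection{Determination in the interior}

The following result contains the first theorem of \cite[Section 5.2]{HNZ}, in all three of its cases.

\begin{theorem}\label{main}
Let two media be piecewise analytic on the same admissible partition. If $\Lambda_1^h=\Lambda_2^h$ for a sequence of $h$ tending to $0$, then $\bC_1=\bC_2$ and $\rho_1=\rho_2$.
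\end{theorem}

\begin{proof}
We prove $(P_\alpha)$ by induction. Let $F\in L^2(D_0)$ and $v_1=G_1F$. The trace $\varphi$ of $v_1$ on $\partial\Omega$ lies in $H^{1/2}_{co}(\Sigma)$, and $v_1$ solves \eqref{elliptic} in $\Omega$ for the first medium. Replace $v_1$ inside $\Omega$ by the solution of \eqref{elliptic} for the second medium, and call the result $v_2\in H_0^1(\widetilde\Omega)$. For $w\in H_0^1(\widetilde\Omega)$, the contribution of $\Omega$ to $a_j(v_j,w)$ is $h\langle\Lambda_j^h\varphi,w\rangle$, and that of $D_0$ does not depend on $j$. So $a_2(v_2,w)=a_1(v_1,w)$, that is, $v_2=G_2F$. This proves $(P_0)$.

Assume $(P_{\alpha-1})$. By Proposition \ref{boundary}, the media agree on $O_\alpha$. Put $G=G_1-G_2$. For every $F\in L^2(\widetilde\Omega)$, the field $GF$ solves the homogeneous elliptic system in $D_0,\dots,D_\alpha$ and in the balls that join them. Weak solutions of a homogeneous elliptic system with analytic coefficients are analytic \cite{MN}. Together with ($*$), this shows that
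\begin{equation}\label{ucp}
GF=0\text{ on }D_0\quad\Longrightarrow\quad GF=0\text{ on }O_\alpha .
\end{equation}
By $(P_0)$ and \eqref{ucp}, $\mathbf 1_{O_\alpha}G\mathbf 1_{D_0}=0$. Taking adjoints gives $\mathbf 1_{D_0}G\mathbf 1_{O_\alpha}=0$. A second use of \eqref{ucp} gives $\mathbf 1_{O_\alpha}G\mathbf 1_{O_\alpha}=0$, which completes the proof of $(P_\alpha)$.
\end{proof}

Unknown partitions are handled by a common refinement, as in \cite{KV2,CHN}. The next result contains the second theorem and the corollary of \cite[Section 5.2]{HNZ}. Those concern piecewise constant media with curved interfaces and piecewise analytic isotropic media, respectively.

\begin{theorem}\label{unknown}
Let $\Omega$ be subanalytic, and let each of two media be piecewise analytic on its own partition into subanalytic domains. If $\Lambda_1^h=\Lambda_2^h$ for a sequence of $h$ tending to $0$, then $\bC_1=\bC_2$ and $\rho_1=\rho_2$.
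\end{theorem}

\begin{proof}
By the stratification theorem for subanalytic sets \cite{Ha,BM}, $\overline\Omega$ is a finite disjoint union of connected analytic submanifolds, called strata, with two properties. First, $\Omega$ and all subdomains of both partitions are unions of strata. Second, for each stratum $S$, the set $\overline S\setminus S$ is a union of strata of lower dimension. The three-dimensional strata form a partition on which both media are piecewise analytic. By Theorem \ref{main}, it is enough to show that this partition is admissible.

A small ball about a point of a two-dimensional stratum is cut in two by that stratum, and meets no other stratum of dimension at most two. Each half that lies in $\Omega$ therefore lies in a single three-dimensional stratum. The strata of dimension at most one form a closed set, which neither contains $\Sigma$ nor disconnects $\Omega$. The first fact provides $U_0$ and $D_1$. The second shows that any two three-dimensional strata are linked by a chain of adjacent ones.
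\end{proof}

Finally, we return to the dynamical data.

\begin{corollary}
In Theorems \ref{main} and \ref{unknown}, the hypothesis on $\Lambda^h$ may be replaced by $\Lambda_{T,1}=\Lambda_{T,2}$ for a single $T>2r$, where $r$ is a continuation time of one of the media. Such an $r$ exists if the subdomains of that medium are Lipschitz, as is assumed in \cite{HNZ}.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{continuation} and Lemma \ref{laplace}. The second is Lemma \ref{holmgren}. That lemma also applies in the setting of Theorem \ref{unknown}, since a partition with an admissible refinement is admissible.
\end{proof}

\appendix
\section{Density and stiffness tensor from the surface impedance tensor}\label{app}

We prove Proposition \ref{alg}. The two media share $Z$, and hence $Z_0$ and $z$. Expanding \eqref{Y} gives
\begin{equation}\label{expand}
Y(m)=K_2^*\bB[n,n]K_1+\ii\bB[m,n]K_1-\ii K_2^*\bB[n,m]+\bB[m,m]+bI .
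\end{equation}
By Lemma \ref{column}(a),
\begin{equation}\label{key}
\ii n\otimes m-K_jn\otimes n=\ii(n\otimes m-m\otimes n)-\rho_j\big(Z_0^{-1}z(m)\big)\otimes n .
\end{equation}
The first term on the right is antisymmetric, so it does not contribute to \eqref{Y}.

\medskip\noindent
\emph{Step 1: $b=0$ and $\bB[n,n]=0$.} By \eqref{zero}, the equation $Y(0)=0$ reads
\[
\rho_1\rho_2\,Z_0^{-1}\bB[n,n]Z_0^{-1}=-bI .
\]
Taking $\xi=\eta=n$ in \eqref{Y} and using \eqref{key}, we therefore get
\[
0=n^*Y(m)n=b\,(1-|z(m)|^2).
\]
Lemma \ref{column}(c) forces $b=0$, and then $\bB[n,n]=0$.

\medskip\noindent
\emph{Step 2: $\bB[m,n]=0$.} Consider the real trilinear form
\[
\Theta(\xi,\eta,\zeta)=\xi\cdot\bB[\eta,n]Z_0^{-1}\zeta ,
\]
extended to complex vectors by linearity. It is symmetric in $\xi,\eta$, and by Step 1 it vanishes if either of them is $n$.

Put $M=\bB[m,n]Z_0^{-1}$. Divide $Y(tm)=0$ by $t$ and let $t\to0$. By \eqref{expand}, Step 1 and the continuity of $K_j$, we get $\rho_1M=\rho_2M^T$. The antisymmetric part of this equation is $(\rho_1+\rho_2)(M-M^T)=0$. So $\Theta$ is symmetric in $\xi,\zeta$ when $\eta=m$, and trivially so when $\eta=n$. Hence $\Theta$ is totally symmetric. Moreover, \eqref{Y}, \eqref{key} and Step 1 give
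\begin{equation}\label{mn}
0=m^*Y(m)n=\ii\rho_1\Theta(m,m,z(m)).
\end{equation}

Suppose that $\Theta\ne0$. We use the standard variational construction of an eigenvector of a symmetric tensor. The cubic form $\Theta(p,p,p)$ is odd and not identically zero, so it has a maximum $\lambda>0$ on the real ellipsoid $p\cdot Z_0p=1$. At a maximum point $p$, Lagrange's rule gives
\[
\Theta(p,p,\zeta)=\lambda\,p\cdot Z_0\zeta\qquad\text{for all }\zeta .
\]
Write $p=p'+p_3n$ with $p'\perp n$. Then $\Theta(p,p,\cdot)=\Theta(p',p',\cdot)$, and in particular $p'\ne0$. For $m=tp'$ with $t>0$, equation \eqref{mn} yields
\[
0=\Theta(p,p,z(m))=\lambda\,p\cdot Z(m)n .
\]
Since $Z$ is Hermitian, $n\cdot Z(m)n$ is real. Taking imaginary parts, we find $\operatorname{Im}(m\cdot Z(m)n)=0$. By Lemma \ref{column}(b), $|z(tp')|=1$ for all $t>0$, contrary to Lemma \ref{column}(c). Thus $\Theta=0$, and so $\bB[m,n]=0$.

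\medskip\noindent
\emph{Step 3: $\bB=0$.} Now \eqref{expand} reduces to $\bB[m,m]=0$. With Steps 1 and 2, this gives $\bB[\xi,\xi]=0$ for all $\xi\in\R^3$. So $B^{ijkl}$ is antisymmetric in its second and fourth indices, and symmetric in its first two. Using these properties alternately,
\[
B^{ijkl}=B^{jikl}=-B^{jlki}=-B^{ljki}=B^{likj}=B^{ilkj}=-B^{ijkl}.
\]
Hence $\bB=0$. \qed

\end{document}
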